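\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\vac}{|0\rangle}
\newcommand{\Om}{\langle\Omega|}
\newcommand{\bm}{\langle\mathbf m|}

\title{Modified Algebraic Bethe Ansatz: Twisted $\gl_n$ Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
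We extend the modified algebraic Bethe ansatz for the twisted XXX chain from $\gl_2$ to $\gl_n$, with any finite dimensional irreducible representation at each site. The eigenvalues obey $n-1$ inhomogeneous Baxter equations. For any inhomogeneities, each admissible solution gives a nonzero Bethe vector that spans its eigenspace. For almost all parameters these vectors form a basis. For rectangular representations of height $p$, only $p$ equations are needed, and we obtain a bijection between solutions and eigenlines for every regular twist, including for the homogeneous chain.
\end{abstract}

\section{Introduction}

The modified algebraic Bethe ansatz (MABA) \cite{BC,BP} diagonalizes transfer matrices without ${\rm U}(1)$ symmetry. It starts from a highest weight vector that is not an eigenvector and applies a fixed number of modified creation operators. The resulting Baxter equation has the inhomogeneous term known from the off-diagonal Bethe ansatz (see \cite{WYCS}). For the closed XXX chain with arbitrary spins and a non-diagonal twist, Belliard, Slavnov and Vallet proved that solutions of the inhomogeneous Bethe equations give solutions of the eigenvalue problem \cite[Theorem~4.9]{BSV}. They left open the extension to $\mathfrak{sl}_3$ and to higher rank. Their theorem also does not say whether the Bethe vectors are nonzero or complete.

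Since then, scalar products have been computed in rank one \cite{BS}, and higher rank chains have been studied mainly by separation of variables (SoV). Gromov, Levkovich-Maslyuk and Sizov \cite{GLMS} proposed to generate eigenvectors with Sklyanin's operator \cite{Skl,Smi}, evaluated at the ordinary Bethe roots. This was proved in \cite{LS} for a class of $\gl_3$ models and in \cite{RV1} for symmetric representations of $\gl_n$. Maillet and Niccoli \cite{MN} characterized the spectrum in the vector representation for generic inhomogeneities. Ryan and Volin \cite{RV2} factorized the wave functions in all representations, for inhomogeneities with non-integer differences. For the vector representation one also has a completeness theorem \cite{MTV} and non-nested Bethe equations \cite{ABG}. These higher rank works use homogeneous Baxter equations, which involve the eigenvalues of the twist and have a state-dependent number of roots. Inhomogeneous parametrizations of eigenvalues of other higher rank models appear in \cite{CYSW,Hao}.

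Here we carry out the MABA for $\gl_n$. We call a twist \emph{regular} if it is invertible and has a cyclic vector. It may have Jordan blocks, and for $n=2$ every invertible non-scalar twist is regular. There are two main results.
\begin{itemize}
\item Theorem~\ref{T:main} covers all representations and all inhomogeneities. Each admissible solution of the inhomogeneous system \eqref{TQ} gives a nonzero modified Bethe vector, which spans its eigenspace. For almost all parameters the ansatz is complete.
\item Theorem~\ref{T:rect} covers rectangular representations of a common height $p$. The Bethe vector is then polynomial in $p$ Baxter polynomials. Solutions and eigenlines are in bijection for \emph{every} regular twist, and inhomogeneities may coincide. This includes the twisted ${\rm SU}(n)$ Heisenberg chain and the spin chains of \cite{BSV}.
\end{itemize}

Several tools come from earlier work. Building SoV covectors from transfer matrices is an idea of Maillet and Niccoli \cite{MN}. Their independence of the twist and the exchange relation with Sklyanin's operator are due to Ryan and Volin \cite{RV1,RV2}; we prove the versions that we need. The generating series in Proposition~\ref{P:Q} are specializations of the master T-operator \cite{KLT,AKLTZ}.

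Section~\ref{S:Y} sets up the Yangian and gives a criterion for being an eigenvalue. Section~\ref{S:TQ} treats the inhomogeneous Baxter equations. Section~\ref{S:MABA} constructs the Bethe vectors and proves the main theorems, and Section~\ref{S:C} lists what remains open. The appendices contain the commutation relations and the SoV basis.

\section{The Yangian of $\gl_n$ and Bethe subalgebra}\label{S:Y}

We use the $R$-matrix $R(u)=u+P$ on $\CC^n\otimes\CC^n$, where $P$ is the permutation. Let $V(\mu)$ be the irreducible $\gl_n$-module of a nonempty partition $\mu$ with at most $n-1$ rows, and let $e_{ab}$ be the generators of $\gl_n$. A \emph{chain} is a space $V=\bigotimes_{\alpha=1}^NV(\mu^\alpha)$ with the monodromy matrix
\[
T(z)=(t_{ab}(z))=\cL_1(z-\theta_1)\cdots\cL_N(z-\theta_N),\qquad
\cL(z)=1+\frac{\Pi}{z},\qquad \Pi=\sum_{a,b}E_{ab}\otimes e_{ba}.
\]
It satisfies $R_{12}(u-v)T_1(u)T_2(v)=T_2(v)T_1(u)R_{12}(u-v)$. The highest weight vector obeys $t_{ab}(z)\vac=0$ for $a>b$ and $t_{kk}(z)\vac=\lambda_k(z)\vac$, where
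\[
\lambda_k(z)=\frac{F_k(z)}{F_k(z-1)},\qquad F_k(z)=\prod_{\alpha=1}^N\prod_{l=1}^{\mu^\alpha_k}(z-\theta_\alpha+l).
\]
We put
\[
S_k=\deg F_k,\qquad P_k=\frac{F_k}{F_{k+1}},\qquad \Phi_k(z)=\prod_{l=1}^kF_l(z+k-l),\qquad \Gamma=\bigcup_\alpha(\theta_\alpha+\ZZ).
\]

A chain is \emph{non-resonant} if $\theta_\alpha-\theta_\beta\notin\ZZ$ for $\alpha\ne\beta$. It is \emph{fundamental} if each $\mu^\alpha$ is a column, whose height we denote by $p_\alpha$. By a \emph{module} we mean a subquotient of a fundamental chain in which $\vac$ has a nonzero image. It inherits $F_k$ and $\Gamma$.

An irreducible highest weight representation of the Yangian is determined by the $\lambda_k$. Hence $V(\mu)$ with inhomogeneity $\theta$ is a subquotient of the chain of its columns with inhomogeneities $\theta,\theta-1,\dots$, and every chain is a module. By Drinfeld's classification \cite{Mol}, so is every finite dimensional irreducible representation, after $T(z)$ is multiplied by a scalar series.

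The matrix $T^{(j)}(z)$ of quantum minors $t^I_J(z)$, with rows $I$ and columns $J$, acts on $\bigwedge^j=\bigwedge^j\CC^n$ by
\begin{equation}\label{comp}
T^{(j)}(z)(v_1\wedge\dots\wedge v_j)=T(z-j+1)v_1\wedge\dots\wedge T(z)v_j .
\end{equation}
Operator entries are multiplied in the written order. For an invertible twist $K$ put $\bar T=KT$. The transfer matrices $t_j(z)=\Tr\bar T^{(j)}(z)$ commute and generate the Bethe subalgebra \cite{Mol}. We have $t_0=1$ and
\[
t_n(z)=\det K\prod_{k=1}^n\lambda_k(z-k+1),\qquad
\chi(x):=\det(x-K)=\sum_{j=0}^n(-1)^jt_j(\infty)x^{n-j}.
\]
Eigenvalues and eigenvectors always mean joint ones for all the $t_j(z)$.

We use two further known facts. First, let $D$ be the shift operator, $Df(z)=f(z-1)D$. The MacMahon identity (see \cite{CFR}) states that
\begin{equation}\label{mac}
\hat\cD:=\sum_{j=0}^n(-1)^jt_j(z)D^j\qquad\text{has the inverse}\qquad \hat\cD^{-1}=\sum_{s\ge0}h_s(z)D^s ,
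\end{equation}
where $h_s(z)$ is the trace of $\bar T_1(z)\cdots\bar T_s(z-s+1)$ over the $s$th symmetric power of $\CC^n$. Second, the leading principal quantum minors have simple joint spectrum on a non-resonant chain \cite{Mol94}. They are limits of rescaled transfer matrices for $K={\rm diag}(1,\varepsilon,\dots,\varepsilon^{n-1})$ as $\varepsilon\to0$. Thus a chain has $\dim V$ distinct eigenvalues for $(\theta,K)$ in a nonempty Zariski open set.

A \emph{candidate} is a tuple $\Lambda=(\Lambda_0,\dots,\Lambda_n)$ of rational functions with poles only in $\Gamma$, such that $\Lambda_0=1$, $\Lambda_n=t_n$ and $\Lambda_j(\infty)=t_j(\infty)$. We attach to it the operator $\cD=\sum_j(-1)^j\Lambda_jD^j$ and consider the property
\begin{equation}\label{pol}
\text{all coefficients of the series }\cD^{-1}F_1\text{ are polynomials in }z.
\end{equation}
Suppose that each $\mu^\alpha$ is a rectangle with $p_\alpha$ rows and $s_\alpha$ columns. Then we also consider the form
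\begin{equation}\label{kin}
\Lambda_j(z)=\pi_j(z)\prod_{\alpha=1}^N
\frac{\prod_{r=0}^{j-n+p_\alpha-1}(z-\theta_\alpha+s_\alpha-r)}{\prod_{r=0}^{\min(j,p_\alpha)-1}(z-\theta_\alpha-r)},
\qquad \pi_j\text{ a polynomial}.
\end{equation}

\begin{lem}\label{L:fus}
The operators $t_j(z)$ satisfy \eqref{pol} on every module. They have the form \eqref{kin} on every chain of rectangles.
\end{lem}

\begin{proof}
Fused monodromy matrices are products over the sites, so take one site with $\theta=0$. On $(\CC^n)^{\otimes j}\otimes V(\mu)$ consider the Jucys--Murphy elements $Z_r=\Pi_r+\sum_{l>r}P_{rl}$. After projection to $\bigwedge^j$, the product $\prod_r(z-j+r+\Pi_r)$ equals $\prod_r(z+Z_r)$. Hence $\cL^{(j)}(z)$ acts on an irreducible component of $\bigwedge^j\otimes V(\mu)$ by the scalar
\[
\prod_c(z+c)\Big/\prod_{r=0}^{j-1}(z-r),
\]
where $c$ runs over the contents of the vertical strip added to $\mu$. For a rectangle, the strip has $r_0$ boxes of contents $s,s-1,\dots$ and $j-r_0$ boxes of contents $-p,-p-1,\dots$, with $j-n+p\le r_0\le p$. This gives \eqref{kin}.

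In the same way, $\cL_1(z+j-1)\cdots\cL_j(z)$ acts on the symmetric power by $\prod_c(z+c)/\prod_{r=0}^{j-1}(z+r)$, now for a horizontal strip. If $\mu$ is a column, the contents include $1,\dots,j-1$, and only the pole $z=0$ remains. So $h_j(z)F_1(z-j)$ is a polynomial on fundamental chains, and hence on modules. This is \eqref{pol}.
\end{proof}

We regard $\mathcal A=\sum_sf_s(z)D^s$ as a lower triangular matrix with entries $\mathcal A(z,z-s)=f_s(z)$. Products of operators then become matrix products. Near the lattice $\theta_\alpha+\ZZ$ we write $\mathcal A_{ml}=\mathcal A(\theta_\alpha+m+\varepsilon,\theta_\alpha+l+\varepsilon)$. The subscripts $+$ and $-$ denote the blocks of indices $\ge0$ and $<0$.

Assume \eqref{kin}, and assume that no difference $\theta_\alpha-\theta_\beta$ is a nonzero integer. Then $\cD_{++}$ and $\cD_{--}$ are unitriangular and regular at $\varepsilon=0$. Inverting the block matrix, we see that
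\begin{equation}\label{block}
\eqref{pol}\iff \cD_{+-}\cD_{--}^{-1}F_1\text{ is regular at }\varepsilon=0\text{ for every }\alpha .
\end{equation}

\begin{prop}\label{P:count}
{\rm(a)} Only finitely many candidates with a prescribed common denominator satisfy \eqref{pol}.

{\rm(b)} Take a non-resonant chain of rectangles with $\dim V$ distinct eigenvalues. Then every candidate satisfying \eqref{pol} and \eqref{kin} is an eigenvalue.

{\rm(c)} For a non-resonant fundamental chain, \eqref{pol} implies \eqref{kin}.
\end{prop}

\begin{proof}
(a) Condition \eqref{pol} is algebraic in the numerators of the $\Lambda_j$, and it is invariant under $\Lambda_j\to x^j\Lambda_j$ for constant $x$. An infinite algebraic set is unbounded. Rescaling an unbounded sequence and passing to a limit, we would get an operator $\cD\ne1$ satisfying \eqref{pol}, with $\Lambda_j=O(1/z)$ for $j\ge1$. The coefficient of $D^s$ in $\cD^{-1}$ is then $O(z^{-s/n})$, so by \eqref{pol} it vanishes for $s>nS_1$. But a polynomial in $D$ of positive degree has no polynomial inverse.

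(b) Fix $\alpha$ and write $p=p_\alpha$, $s=s_\alpha$. The residue of $\cD_{+-}\cD_{--}^{-1}$ lives in the rows $0,\dots,p-1$. By \eqref{block}, property \eqref{pol} says that it lives in the columns $-1,\dots,-s$. Equivalently, there are numbers $Y_{mk}$ such that
\begin{equation}\label{Ysys}
\Res_{\varepsilon=0}\cD_{m,-l}=\sum_{k=1}^sY_{mk}\,\cD_{-k,-l}\big|_{\varepsilon=0},\qquad 0\le m<p,\quad l\ge1 .
\end{equation}
For $l>s+n-p$ both sides vanish, because of the numerator in \eqref{kin}.

Give weight $m+k$ to $Y_{mk}$ and weight $j$ to the free coefficients of $\pi_j$. The site $\alpha$ contributes one such coefficient for each way of writing $j=m+l$ with $0\le m<p$ and $1\le l\le n-p$. So the equations \eqref{Ysys} with $l\le s+n-p$, taken over all $\alpha$, form a square system of weighted degrees at most $m+l$. It has finitely many solutions by (a), since $\cD$ determines $Y$.

Replace each unknown of weight $w$ by a generic constant plus the $w$th power of a new unknown. B\'ezout's theorem then bounds the number of solutions by the product of the degrees divided by the product of the weights. This ratio is
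\[
\prod_\alpha\prod_{m=0}^{p_\alpha-1}\prod_{l=1}^{n-p_\alpha}\frac{m+l+s_\alpha}{m+l},
\]
which equals $\dim V$ by Weyl's formula. By Lemma~\ref{L:fus}, the eigenvalues already give that many solutions.

(c) The matrix of $\cD^{-1}(z-\theta_\alpha+1)$ is regular at $\varepsilon=0$ and has diagonal entries $m+1+\varepsilon$. On any finite interval of indices containing $-1$, its determinant has a simple zero. So its inverse has a simple pole with a residue of rank one. We write this residue as $(\gamma_m\delta_l)$. By triangularity, $\gamma_m=0$ for $m<-1$ and $\delta_l=0$ for $l>-1$.

Thus $\Lambda_j(z)/(z-\theta_\alpha+1)$ has at most a simple pole at $\theta_\alpha+m$, with residue $\pm\gamma_m\delta_{m-j}$. For $j=n$ there is a pole at $m=p_\alpha-1$. Since $\cD$ has order $n$, this forces $\gamma_m=0$ for $m\ge p_\alpha$ and $\delta_l=0$ for $l<p_\alpha-1-n$. The possible poles are therefore
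\[
\max(-1,j-n+p_\alpha-1)\le m\le\min(j,p_\alpha)-1 .
\]
This is \eqref{kin} with $s_\alpha=1$.
\end{proof}

\section{Inhomogeneous Baxter equations and quantum Wronskians}\label{S:TQ}

Choose distinct nonzero numbers $a_1,\dots,a_{n-1}$ that are \emph{not} eigenvalues of $K$. They are the free parameters of the ansatz. Put
\[
b_i=a_i^{-1},\qquad a_n=\frac{\det K}{a_1\cdots a_{n-1}},\qquad
\rho_i=-\frac{\chi(a_i)}{a_i\prod_{l<n,\,l\ne i}(a_i-a_l)} .
\]
The inhomogeneous Baxter equations for a candidate $\Lambda$ and monic polynomials $q_i$ of degree $S_1$ are
\begin{equation}\label{TQ}
\sum_{j=0}^n(-1)^ja_i^{n-j}\Lambda_j(z+j)\frac{q_i(z+j)}{F_1(z+j)}=\chi(a_i),\qquad i=1,\dots,n-1 .
\end{equation}
We set $Q_{-1}=Q_0=Q_n=1$ and define the quantum Wronskians
\begin{equation}\label{Qk}
Q_k(z)=\frac{\Phi_k(z)}{\det_{i,j\le k}\big(b_i^{j-1}\big)}\,
\det_{i,j\le k}\left(b_i^{j-1}\frac{q_i(z+j-1)}{F_1(z+j-1)}\right),\qquad 1\le k\le n-1 .
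\end{equation}
A solution is \emph{admissible} if no $Q_k$ has a zero or a pole in $\Gamma$. In that case $Q_k$ is a monic polynomial of degree $S_1+\dots+S_k$. Its zeros are the Bethe roots of level $k$.

For $i\ge k$, let $Q_{k,i}$ be $Q_k$ with $(q_k,a_k)$ replaced by $(q_i,a_i)$. For $i>k$, Jacobi's determinant identity gives the quantum Wronskian equation
\begin{equation}\label{QQ}
a_kQ_{k,i}(z+1)Q_k(z)-a_iQ_{k,i}(z)Q_k(z+1)=(a_k-a_i)P_k(z)Q_{k-1}(z+1)Q_{k+1,i}(z).
\end{equation}
Put
\[
X_k(z)=a_k\lambda_k(z)\frac{Q_k(z-1)Q_{k-1}(z+1)}{Q_k(z)Q_{k-1}(z)},\qquad
\cE=(1-X_1D)\cdots(1-X_{n-1}D).
\]
Operators act on functions from the right, as matrices act on rows: $(y\cdot fD^j)(z)=y(z+j)f(z+j)$. Let $y_i(z)=a_i^{-z}q_i(z)/F_1(z)$. By \eqref{QQ} and induction on $k$, the first $k-1$ factors of $\cE$ send $y_i$ to a constant multiple of $a_i^{-z}Q_{k,i}(z)/(Q_{k-1}(z+1)F_k(z))$. For $k=i$ the next factor kills this function. Hence $y_i\cdot\cE=0$. In the same notation, \eqref{TQ} reads $y_i\cdot\cD=a_i^{-z-n}\chi(a_i)$.

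For a non-resonant fundamental chain put
\[
c_{\alpha j}(\cD)=\Res_{z=\theta_\alpha+j-1}\Lambda_j(z),
\]
and define $c_{\alpha j}(\cE)$ and the operators $\hat c_{\alpha j}=c_{\alpha j}(\hat\cD)$ in the same way. By Lemma~\ref{L:fus}, $\hat c_{\alpha j}=0$ for $j>p_\alpha$. If the $Q_k$ have no zeros or poles in $\Gamma$, the same is true of $c_{\alpha j}(\cE)$, because only $X_1,\dots,X_{p_\alpha}$ have a pole at $\theta_\alpha$. The residue of $y_i\cdot\cE=0$ at $z=\theta_\alpha-1$ is
\begin{equation}\label{res}
\Res_{z=\theta_\alpha-1}y_i(z)+\sum_{j=1}^{p_\alpha}(-1)^jc_{\alpha j}\,y_i(\theta_\alpha+j-1)=0 ,
\end{equation}
with $c_{\alpha j}=c_{\alpha j}(\cE)$. For an eigenvalue, the residue of \eqref{TQ} is the same equation with $c_{\alpha j}=c_{\alpha j}(\cD)$.

\begin{prop}\label{P:Q}
For a given candidate, each equation \eqref{TQ} has at most one solution $q_i$. On every module, the equations with $t_j$ in place of $\Lambda_j$ have monic polynomial solutions $\hat q_i$ with coefficients in the Bethe subalgebra. Their Wronskians $\hat Q_k$ are polynomials in $z$. All these operators depend continuously on $(\theta,K,a)$, and $\hat Q_k\to\Phi_k$ as $b_1,\dots,b_k\to0$. In particular, every eigenvalue gives exactly one solution of \eqref{TQ}.
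\end{prop}

\begin{proof}
The equation $\sum_j(-b)^jt_j(z+j)r(z+j)=\det(1-bK)$ determines a series $r=1+O(1/z)$ recursively. Each step divides only by $\det(1-bK)$. The same recursion proves uniqueness for any candidate. Expanding in $b$ and using \eqref{mac}, we get
\[
r(z)=\det(1-bK)\sum_{s\ge0}b^sh_s(z+s).
\]
Each $F_1(z)h_s(z+s)$ is a polynomial by Lemma~\ref{L:fus}. The coefficients of negative powers of $z$ in $F_1r$ are thus rational functions of $b$ with zero Taylor series, so they vanish. We take $\hat q_i=F_1r$ at $b=b_i$.

On a non-resonant fundamental chain, the $j$th column in \eqref{Qk} has simple poles at the points $z=\theta_\alpha-j$. If $j>k-p_\alpha$, the pole is cancelled by $\Phi_k$. If $j\le k-p_\alpha$, the operator form of \eqref{res} shows that its residue is a combination of the next $p_\alpha$ columns. So $\hat Q_k$ is a polynomial. This extends to all $\theta$ by continuity, and then to modules.

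Finally, the Cauchy--Binet formula gives
\begin{equation}\label{CB}
\hat Q_k(z)=\prod_{i\le k}\det(1-b_iK)\sum_{0\le l_1<\dots<l_k}
\frac{\det\big(b_i^{l_j}\big)}{\det\big(b_i^{j-1}\big)}\;\Phi_k(z)\det\big(\hat\cD^{-1}(z+l_i,z+j-1)\big).
\end{equation}
The constant term of this series in $b$ is $\Phi_k$.
\end{proof}

\begin{lem}\label{L:gen}
For any chain and almost all $(\theta,K,a)$, every eigenvalue gives an admissible solution.
\end{lem}

\begin{proof}
Fix $k$, $\alpha$ and an integer $m$, and put $x=\theta_\alpha+m$. There are countably many such choices. It therefore suffices to show that the rational function $\det_V\hat Q_k(x)$ of $(\theta,K,a)$ is not identically zero.

Divide \eqref{CB} by the factors of $\Phi_k$ that belong to the sites $\beta\ne\alpha$, and send these $\theta_\beta$ to infinity. Each coefficient of the series tends to the corresponding coefficient for the single site $\alpha$. The convergence is uniform on a small circle around $x$, so it also holds at $x$. We may thus take $N=1$.

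Now take $K=1$. The transfer matrices commute with $\gl_n$, so they are scalars. Evaluating them on $\vac$ gives $\hat\cD=\cD'\cD''$, with
\[
\cD'=(1-\lambda_1D)\cdots(1-\lambda_kD),\qquad \cD''=(1-\lambda_{k+1}D)\cdots(1-\lambda_nD).
\]
Let $L$ be a large integer. Let $\Delta_r$ be the minor of $(\cD')^{-1}$ in the rows $z+L,\dots,z+L+k-1$ and the columns $z+r,\dots,z+r+k-1$. Then $\Delta_L=1$. For $r<L$, the relation $(\cD')^{-1}\cD'=1$ expresses the column $z+r$ through the next $k$ columns, and gives
\[
\Delta_r=\Delta_{r+1}\,\Phi_k(z+r+1)/\Phi_k(z+r).
\]
Hence $\Phi_k(z)\Delta_0=\Phi_k(z+L)$, which is nonzero at $x$.

Since $(\cD')^{-1}=\cD''\hat\cD^{-1}$, the minor $\Delta_0$ is a combination of the minors in \eqref{CB}, with coefficients regular at $x$. So some term of \eqref{CB} is nonzero at $x$. Schur polynomials are linearly independent, and the lemma follows.
\end{proof}

\begin{thm}\label{T:spec}
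Take a fundamental chain with arbitrary inhomogeneities and an invertible twist. For every admissible solution of \eqref{TQ}, the candidate $\Lambda$ is an eigenvalue. Moreover,
\begin{equation}\label{Lam}
\Lambda_1(z)=\sum_{k=1}^nX_k(z)+\frac{F_{n-1}(z)}{Q_{n-1}(z)}\sum_{i=1}^{n-1}\rho_iQ^{[i]}(z+1),
\end{equation}
where $Q^{[i]}$ is the Wronskian $Q_{n-2}$ formed from the pairs $(q_l,a_l)$ with $l\ne i$.
\end{thm}

\begin{proof}
\emph{Step 1: property \eqref{pol}.} We have $1-X_kD=g_k^{-1}(1-D)g_k$, where
\[
g_k(z)=\frac{a_k^{-z}Q_k(z)}{Q_{k-1}(z+1)F_k(z)} .
\]
The functions $g_{n-1}^{-1}$, $g_{k+1}/g_k$ and $g_1F_1$ are regular on $\Gamma$. Hence so are the coefficients of $\cE^{-1}F_1$.

Define $\eta_i(z)$ by $\sum_i\eta_i(z)y_i(z+j)=\delta_{j0}$ for $0\le j\le n-2$. Then
\[
\cE^{-1}(z,z-s)=\sum_i\eta_i(z)y_i(z-s),\qquad s\ge2-n,
\]
because both sides obey the same recursion in $s$ with the same initial values. Fix a point of $\Gamma$ and take $n-1$ large consecutive values of $s$. At that point the left sides are regular, and the matrix $(y_i(z-s))$ is regular and invertible. So the $\eta_i$ are regular on $\Gamma$.

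The operator $\mathcal R=\cD-\cE(1-X_nD)$ contains only the powers $D,\dots,D^{n-1}$, and $y_i\cdot\mathcal R=a_i^{-z-n}\chi(a_i)$. Therefore
\[
(\cE^{-1}\mathcal R)(z,z-s)=\sum_i\eta_i(z)a_i^{s-z-n}\chi(a_i),\qquad s\ge1 .
\]
For $s=1$, Cramer's rule for $\eta_i$ turns this into \eqref{Lam}. The formula also shows that $\cE^{-1}\cD$ is regular on $\Gamma$ and has constant term $1$. So $\cD^{-1}F_1=(\cE^{-1}\cD)^{-1}\cE^{-1}F_1$ is regular on $\Gamma$. It has no other poles, which proves \eqref{pol}.

\emph{Step 2: a square system.} We write down $(n-1)S_1$ holomorphic equations for the $(n-1)S_1$ coefficients of the $q_i$. They hold at the given solution. Their nearby solutions, also for nearby $(\theta,K)$, are admissible solutions of \eqref{TQ}.

The first group says that $P_k$ divides the polynomial part at infinity of $P_kQ_{k+1,i}$, for $1\le k<i\le n-1$. This is $\sum_k(n-1-k)(S_k-S_{k+1})$ equations.

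These equations hold at the given solution because all $Q_{k,i}$ are polynomials there. Indeed, $Q_{i,i}=Q_i$ is one. If $Q_{k+1,i}$ is one, then \eqref{QQ} shows that the first difference of $(a_k/a_i)^zQ_{k,i}/Q_k$ is regular on $\Gamma$. This function has finitely many poles, so it is itself regular on $\Gamma$.

Conversely, suppose that the equations hold at a nearby point. Assume inductively that the Wronskians of order at most $k$ are polynomials. By continuity, $Q_1,\dots,Q_k$ have no zeros in $\Gamma$. Then $P_kQ_{k+1,i}$ has no poles in $\Gamma$ by \eqref{QQ}, and none elsewhere by \eqref{Qk}. The equations now imply that $Q_{k+1,i}$ is a polynomial.

For the second group, read \eqref{TQ} as a linear system $A(z)\mathbf x=\mathbf r$ for the functions $x_j=\Lambda_j(z+j)/F_1(z+j)$, $1\le j\le n-1$. Here $A_{ij}=(-1)^ja_i^{n-j}q_i(z+j)$. The leading coefficient of $A$ is invertible, so the solution has the correct behaviour at infinity. We must ensure that it has no poles outside $\Gamma$. Multiply $\mathbf r$ by
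\[
F_1(z)F_1(z+n)\prod_kF_k(z+n-k),
\]
which makes it a polynomial, and take its class in $\CC[z]^{n-1}/A\,\CC[z]^{n-1}$. These quotients form a holomorphic vector bundle. Multiplication by $z$ acts on it, with the zeros of $\det A$ as eigenvalues.

At the given solution, exactly $\deg Q_{n-1}=\sum_kS_k$ of these zeros lie outside $\Gamma$. They define a holomorphic spectral projector of that rank in a neighbourhood. When the first group of equations holds, the remaining zeros lie in $\Gamma$. We require that the projector kills the class of $\mathbf r$. This is $\sum_kS_k$ equations, and the two groups add up to $(n-1)S_1$.

\emph{Step 3: deformation.} At fixed parameters, the nearby solutions satisfy \eqref{pol} by Step~1. Their $\Lambda_j$ have a common denominator by Cramer's rule. By Propositions~\ref{P:count}(a) and~\ref{P:Q}, the given solution is isolated.

An isolated zero of a square holomorphic system persists under small changes of the parameters. So our solution is a limit of admissible solutions for non-resonant chains with $\dim V$ distinct eigenvalues. Those are eigenvalues by Step~1 and Proposition~\ref{P:count}(b),(c). A limit of eigenvalues is an eigenvalue.
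\end{proof}

\begin{rmk}
At the levels $k\le n-2$, equation \eqref{QQ} gives the usual nested Bethe equations, with the $a_k$ in place of the twist eigenvalues. The inhomogeneous Bethe equations occur at level $n-1$. They say that \eqref{Lam} has no poles at the zeros of $Q_{n-1}$.
\end{rmk}

\section{Modified algebraic Bethe ansatz}\label{S:MABA}

Let $K$ be regular, with a cyclic vector $e$. The vectors $w_i=(K-a_i)^{-1}e$ for $i<n$, together with $w_n=e$, form a basis of $\CC^n$. From now on $t_{ab}$, $e_{ab}$ and $\vac$ refer to this basis. Using $Kw_i=a_iw_i+e$ and comparing characteristic polynomials, we find
\[
K=\begin{pmatrix}a_1&&&a_1\rho_1\\&\ddots&&\vdots\\&&a_{n-1}&a_{n-1}\rho_{n-1}\\1&\cdots&1&\Tr K-\sum_{i<n}a_i\end{pmatrix}.
\]
Everything below is thus a function of the parameters $(\theta,\chi,a)$. The modified operators are the entries of the first $n-1$ rows of $\bar T$,
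\[
\nu_{ij}(z)=a_i\big(t_{ij}(z)+\rho_it_{nj}(z)\big),\qquad i<n .
\]
We write $\nu^I_J$ for their quantum minors. Sklyanin's operator for the block of indices $k,\dots,n$ is
\[
\tilde B_k(u)=\sum_{J_1,\dots,J_{n-k}}\nu^{J_1}_{n}(u)\,\nu^{J_2}_{J_1,n}(u)\cdots\nu^{J_{n-k}}_{J_{n-k-1},n}(u),
\]
where $J_m$ runs over the $m$-element subsets of $\{k,\dots,n-1\}$.

Let $V_k\subset V$ be the subspace on which $e_{11},\dots,e_{k-1,k-1}$ take the same values as on $\vac$. Then $V=V_1\supset\dots\supset V_n=\CC\vac$, and $\tilde B_k$ preserves $V_k$. We define the \emph{modified creation operators}
\begin{equation}\label{Bk}
B_k(u)=\frac{\tilde B_k(u)|_{V_k}}{\tilde B_k(\infty)\prod_{1\le r\le m\le n-k}\lambda_{n+1-r}(u-m+r)} .
\end{equation}
For $\phi(z)=\prod_i(z-u_i)/\prod_j(z-v_j)$ we write $B_k[\phi]=\prod_iB_k(u_i)\prod_jB_k(v_j)^{-1}$. The \emph{modified Bethe vector} is
\begin{equation}\label{BV}
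\BB=B_1[\phi_1]\,B_2[\phi_2]\cdots B_{n-1}[\phi_{n-1}]\vac,\qquad
\phi_k(z)=\frac{Q_k(z)\,Q_{k-2}(z+1)}{Q_{k-1}(z)\,Q_{k-1}(z+1)} .
\end{equation}

On a fundamental chain, let $\Om$ be the product over the sites of the covectors
\[
\omega\mapsto e\wedge Ke\wedge\dots\wedge K^{n-p_\alpha-1}e\wedge\omega ,
\]
normalized by $\langle\Omega\vac=1$. It has extremal weight in the basis $e,Ke,\dots,K^{n-1}e$. So it vanishes on all $\gl_n$-components except the one generated by $\vac$, and it descends to every module. The next proposition is proved in Appendix~\ref{A:sov}, where we also check that these normalizations are possible.

\begin{prop}\label{P:sov}
{\rm(a)} For fixed $k$, the operators $B_k(u)$ commute. Each of $B_k(u)^{\pm1}$ is a polynomial in $u$, continuous in the parameters, divided by a product of factors $u-\theta_\alpha+m$ with $m\in\ZZ$. Hence \eqref{BV} is defined for arbitrary monic polynomials $Q_k$ without zeros in $\Gamma$.

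{\rm(b)} On a fundamental chain with generic parameters, the covectors
\[
\bm=\Om\prod_\alpha\prod_{j=1}^{p_\alpha}\hat c_{\alpha j}^{\,m_{\alpha j}},\qquad m_{\alpha j}\ge0,\quad \sum_jm_{\alpha j}\le n-p_\alpha,
\]
form a basis of $V^*$. For all $Q_k$ as in {\rm(a)}, we have $\bm\BB\rangle=\prod_{\alpha,j}c_{\alpha j}(\cE)^{m_{\alpha j}}$.
\end{prop}

\begin{thm}\label{T:main}
Let $V$ be any module, for example a chain with arbitrary representations and inhomogeneities, or a finite dimensional irreducible representation of the Yangian. Let $K$ be regular.

{\rm(i)} For every admissible solution of \eqref{TQ}, the vector \eqref{BV} is nonzero and satisfies
\[
t_j(z)\BB=\Lambda_j(z)\BB,\qquad j=1,\dots,n,
\]
with $\Lambda_1$ given by \eqref{Lam}. Every eigenvector with this eigenvalue is a multiple of $\BB$.

{\rm(ii)} If $V$ is a chain, then for almost all $(\theta,K,a)$ there are exactly $\dim V$ admissible solutions, and their Bethe vectors form a basis of $V$.
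\end{thm}

\begin{proof}
First let $V$ be a fundamental chain. By Proposition~\ref{P:sov}(a), there is a product $\cN(Q)$ of values $Q_k(\theta_\alpha+m)$ such that
\[
\cN(Q)\,\BB=\sum_\gamma Q^\gamma v_\gamma .
\]
Here $Q^\gamma$ runs over finitely many monomials in the coefficients of the $Q_k$. The vectors $v_\gamma$ are continuous in the parameters. They lie in the submodule generated by $\vac$, since the inverse of an operator preserves its invariant subspaces. We claim that
\begin{equation}\label{rec}
\sum_\gamma v_\gamma\,\Om\,\hat Q^\gamma=\cN(\hat Q)
\end{equation}
as operators on $V$, for all values of the parameters.

By continuity and Lemma~\ref{L:gen}, we may assume that Proposition~\ref{P:sov}(b) applies and that $V$ has a basis of eigenvectors with admissible solutions. Let $v$ be one of them, with operator $\cD$. The equations \eqref{res} with $i\le p_\alpha$ form a linear system whose determinant is a nonzero multiple of $Q_{p_\alpha}(\theta_\alpha)$. Both $c_{\alpha j}(\cD)$ and $c_{\alpha j}(\cE)$ solve it, so they agree. Hence $\bm v\rangle=\Om v\rangle\bm\BB\rangle$ for all $\mathbf m$, that is,
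\begin{equation}\label{vB}
v=\Om v\rangle\,\BB .
\end{equation}
Thus the two sides of \eqref{rec} agree on a basis, and the claim follows. The identity \eqref{rec} descends to every module.

Now let the parameters and the module $V$ be arbitrary, and take an admissible solution. Then $\cN(Q)\ne0$. Applying \eqref{rec} shows that every eigenvector $v$ with eigenvalue $\Lambda$ satisfies \eqref{vB}, both in $V$ and in the fundamental chain of which $V$ is a subquotient. In that chain such a $v$ exists, by Theorem~\ref{T:spec}. So $\BB$ is an eigenvector there, and $\Om\BB\rangle=1$. It lies in the submodule generated by $\vac$, and its image in $V$ is nonzero because $\Om$ descends. This proves (i).

Part (ii) follows from (i), Proposition~\ref{P:Q}, Lemma~\ref{L:gen} and the generic simplicity of the spectrum.
\end{proof}

Now let all $\mu^\alpha$ be rectangles with the same number $p$ of rows. Then $F_1=\dots=F_p$ and $V_{p+1}=\CC\vac$. For arbitrary monic $q_1,\dots,q_p$, the Wronskians $Q_1,\dots,Q_p$ are polynomials, and $\BB$ depends only on them. Put
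\[
\tilde\BB=\prod_{\alpha=1}^NQ_p(\theta_\alpha)^{n-p}\;\BB .
\]

\begin{thm}\label{T:rect}
Take a chain of rectangles with $p$ rows and arbitrary widths $s_\alpha$. Suppose that no difference $\theta_\alpha-\theta_\beta$ is a nonzero integer; the homogeneous chain is allowed. Let $K$ be any regular twist.

{\rm(i)} The vector $\tilde\BB$ is a polynomial in the coefficients of $q_1,\dots,q_p$.

{\rm(ii)} Let a candidate of the form \eqref{kin} and monic polynomials $q_1,\dots,q_p$ of degree $S_1$ solve the first $p$ equations \eqref{TQ}. Assume that $Q_p(\theta_\alpha)\ne0$ for all $\alpha$. Then $\Lambda$ is an eigenvalue, and $\tilde\BB$ is nonzero and spans its eigenspace.

{\rm(iii)} For $(a_1,\dots,a_p)$ outside an algebraic hypersurface, this is a bijection between such solutions and all eigenlines in $V$.
\end{thm}

\begin{proof}
(i) We use the following elementary fact. Let $U$ and $\cN\ne0$ be polynomials of bounded degree that depend continuously on parameters. If $\cN$ divides $U$ for a dense set of parameters, then it does so for all of them, and the quotient is continuous. This holds because multiplication by $\cN$ is a continuous family of injective linear maps.

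Consider a fundamental chain with columns of height $p$. Cramer's rule in \eqref{res} and Proposition~\ref{P:sov}(b) show that $\tilde\BB$ is a polynomial in the $q_i$ for generic parameters. By the fact above, this holds for all parameters. Pass to the subquotient $V$. We conclude that $\BB$, as a rational function of the $q_i$, has a denominator made only of values of $Q_p$.

On the other hand, $V_p$ is a $\gl_{n-p+1}$ chain of symmetric powers. By the proof of Lemma~\ref{L:fus}, each quantum minor has the denominator $\prod_\alpha(u-\theta_\alpha)$ on it. So $\prod_\alpha(u-\theta_\alpha)^{n-p}B_p(u)$ is a polynomial. Therefore $\tilde\BB$ also has a denominator made only of values of $Q_1,\dots,Q_{p-1}$.

The second denominator does not involve $q_p$. So the two are coprime if each value $Q_p(x)$ is irreducible and involves $q_p$. Now $Q_p(x)$ is affine in each $q_i$, so any factorization must split $q_1,\dots,q_p$ into two groups. Restrict to $q_i(z)=(z-x+v_i)G(z)$, with $G$ fixed and nonzero on $x+\ZZ$. Up to a nonzero constant, $Q_p(x)$ becomes
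\[
\prod_{i=1}^p\big(v_i+b_i\partial_{b_i}\big)\,\Delta,\qquad \Delta=\prod_{i<l}(b_l-b_i).
\]
This involves every $v_i$. Suppose that a factorization separates $v_i$ from $v_l$. Compare the coefficients of the monomial $v_1\cdots v_p$ and of its quotients by $v_i$, $v_l$ and $v_iv_l$. This gives $\partial_{b_i}\partial_{b_l}\log\Delta=0$, whereas that derivative equals $(b_i-b_l)^{-2}$. So $\tilde\BB=\sum_\gamma q^\gamma\tilde v_\gamma$ is a polynomial. By the fact above, the $\tilde v_\gamma$ are continuous in the parameters.

(ii) By Theorem~\ref{T:main}(ii) and \eqref{vB}, the identity
\begin{equation}\label{rec2}
\sum_\gamma\tilde v_\gamma\,\Om\,\hat q^{\,\gamma}=\prod_\alpha\hat Q_p(\theta_\alpha)^{n-p}
\end{equation}
holds on $V$ for almost all parameters. By continuity it holds for all of them. It shows that every eigenvector with eigenvalue $\Lambda$ is a multiple of $\tilde\BB$. It remains to prove that $\Lambda$ is an eigenvalue.

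Work near the lattice $\theta_\alpha+\ZZ$. By \eqref{TQ}, the row $(y_i)_+\cD_{+-}+(y_i)_-\cD_{--}$ is regular. Since $y_iF_1$ is regular, so is $(y_i)_+\cD_{+-}\cD_{--}^{-1}F_1$. The row $(y_i)_+$ is regular, and only the rows $0,\dots,p-1$ of $\cD_{+-}$ can be singular. The matrix $(y_i(\theta_\alpha+m))$ with $i\le p$ and $0\le m<p$ is invertible, because $Q_p(\theta_\alpha)\neq0$. Thus \eqref{block} gives \eqref{pol}. This argument also applies to nearby solutions and nearby parameters.

By \eqref{kin}, all terms of \eqref{TQ} have the common denominator
\[
\prod_\alpha\prod_{l=1}^{s_\alpha+n-p}(z-\theta_\alpha+l),
\]
and \eqref{TQ} holds automatically at infinity. So we have $p\big(S_1+N(n-p)\big)$ scalar equations. The unknowns are the $pS_1$ coefficients of the $q_i$ and the $Np(n-p)$ free coefficients of the $\pi_j$. The system is therefore square.

Our solution is isolated by Propositions~\ref{P:count}(a) and~\ref{P:Q}. Hence it is a limit of solutions for non-resonant chains with $\dim V$ distinct eigenvalues. These are eigenvalues by Proposition~\ref{P:count}(b), and so is $\Lambda$.

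(iii) By Lemma~\ref{L:fus} and Proposition~\ref{P:Q}, each of the finitely many eigenvalues has the form \eqref{kin} and gives exactly one solution. The number $Q_p(\theta_\alpha)$ is a rational function of $a_1,\dots,a_p$. It tends to $\Phi_p(\theta_\alpha)\ne0$ as $b\to0$, so it is not identically zero.
\end{proof}

\begin{rmk}
For $p=1$ there is one Baxter equation and one creation operator. The vector $\tilde\BB$ is, up to sign, a product of $S_1$ polynomial operators $\prod_\alpha(u-\theta_\alpha)^{n-1}B_1(u)$ acting on $\vac$. For $n=2$, equation \eqref{TQ} becomes
\[
\Lambda_1(z)q_1(z)=a_1\lambda_1(z)q_1(z-1)+a_2q_1(z+1)+(\Tr K-a_1-a_2)F_1(z).
\]
This is the equation for $Q^+$ in \cite{BSV}, with their monodromy matrix divided by their $\lambda_2$. In their notation, $a_1=\tilde\kappa-\rho_1$, $a_2=\kappa-\rho_2$ and $e=(\rho_1,\kappa^-)^t$. Our $\vac$ is then their highest weight vector, and $B_1(u)$ is proportional to their $\nu_{12}(u)$.
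\end{rmk}

\begin{rmk}\label{R:sharp}
For general representations, Theorem~\ref{T:main}(ii) does not extend to every regular twist. Take $n=3$ and one site $V(2,1)\cong\mathfrak{sl}_3$. Let $K$ be invertible and traceless, with distinct eigenvalues. On the matrices $h\in\mathfrak{sl}_3$ that commute with $K$, the operator $t_1(z)$ is a scalar. The operator $t_2(z)$ is a scalar plus a multiple of
\[
h\mapsto Kh\Tr K-K\Tr(Kh).
\]
So $h=K$ is an eigenvector. But $\Om h\rangle$ is proportional to the $(3,1)$ entry of $h$ in the basis $e,Ke,K^2e$, and this entry of $K$ is zero. Since $\Om\BB\rangle=1$, no admissible solution gives this eigenvector, whatever $e$ and $a$ are.
\end{rmk}

\section{Conclusion}\label{S:C}

The MABA for the twisted XXX chain extends to every rank. It keeps its rank one features: the number of Bethe roots is fixed, the reference state is a highest weight vector, and the twist is never diagonalized. For homogeneous chains of rectangular representations of a common height, it describes all eigenvectors for every regular twist.

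Three questions remain. We have not found a closed formula for the off-shell action of $t_1(z)$, which \cite{BSV} provides in rank one; Proposition~\ref{P:sov}(b) takes its place in our proofs. We have not constructed eigenvectors for twists without a cyclic vector, although Section~\ref{S:TQ} applies to their eigenvalues. Finally, by Remark~\ref{R:sharp}, non-rectangular representations at special twists require a regularization of \eqref{BV}.

\appendix

\section{Commutation relations}\label{A:com}

In both appendices the chain is fundamental and non-resonant. The twist is any invertible matrix with the cyclic vector $e=w_n$.

Fix $\alpha$ and $j$, and put $C=\Res_{v=\theta_\alpha}\bar T^{(j)}(v+j-1)$, so that $\hat c_{\alpha j}=\Tr C$. For $f\in\CC^n$, let $\cI_\alpha(f)\subset\operatorname{End}V$ be the right ideal generated by the components of $\Res_{z=\theta_\alpha}T(z)f$. Only the leftmost factor in \eqref{comp} contributes a pole to $C$. Hence
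\begin{equation}\label{col}
\text{the components of }C(f\wedge\omega)\text{ lie in }\cI_\alpha(f).
\end{equation}
The same holds with $T$ in place of $\bar T$.

For the vector representation, the proof of Lemma~\ref{L:fus} gives $\cL^{(m)}(y)=1+\Pi/y$. Fusing the RTT relation in both spaces therefore gives, on $\bigwedge^j\otimes\bigwedge^m$,
\begin{equation}\label{fRTT}
\bar T^{(j)}(v+j-1)\,\bar T^{(m)}(u)\,\cL^{(j)}(u-v)=\cL^{(j)}(u-v)\,\bar T^{(m)}(u)\,\bar T^{(j)}(v+j-1).
\end{equation}
Here $\cL$ is the Lax operator with quantum space $\bigwedge^m$.

\begin{lem}\label{L:com}
{\rm(a)} For $\beta\ne\alpha$ we have $\hat c_{\alpha j}\,\cI_\beta(f)\subset\cI_\alpha(f)+\cI_\beta(f)$.

{\rm(b)} For $u\notin\Gamma$ we have
\[
\hat c_{\alpha j}\tilde B_1(u)\equiv\frac{u-\theta_\alpha+1}{u-\theta_\alpha-j+1}\,\tilde B_1(u)\,\hat c_{\alpha j}\pmod{\cI_\alpha(e)} .
\]
\end{lem}

\begin{proof}
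(a) Apply \eqref{fRTT} with $m=1$ to $\omega\otimes f$, and take residues at $v=\theta_\alpha$ and $u=\theta_\beta$. The right side has components in $\cI_\beta(f)$. On the left, $\Pi(\omega\otimes f)$ lies in $(f\wedge\bigwedge^{j-1})\otimes\CC^n$, so the term with $\Pi$ has components in $\cI_\alpha(f)$. The remaining term is $C\omega\otimes\Res\bar T(u)f$, and (a) follows.

(b) Write $\cI=\cI_\alpha(e)$. Apply \eqref{fRTT} with $j=1$ to $e\otimes(\omega\wedge e)$, on which $\Pi=1$. Since $\cL(u-\theta_\alpha)$ is invertible, we find that $\cI$ is stable under left multiplication by the components of $\bar T^{(m)}(u)(\omega\wedge e)$.

Define $\beta_m\in\bigwedge^m\otimes\operatorname{End}V$ by $\beta_0=1$ and $\beta_m=\bar T^{(m)}(u)(\beta_{m-1}\wedge e)$, with the new operator factors placed on the right. Then $\beta_m\cI\subset\bigwedge^m\otimes\cI$ and
\[
\beta_{n-1}\wedge e=\tilde B_1(u)\,w_1\wedge\dots\wedge w_n .
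\]
Let $R_{JI}$ be the entries of $\cL^{(j)}(u-\theta_\alpha)$, acting on the whole exterior algebra. We claim that
\begin{equation}\label{ind}
\hat c_{\alpha j}\,\beta_m\equiv\sum_{I,J}R_{JI}\,\beta_m\,C_{IJ}\pmod\cI .
\end{equation}
This is clear for $m=0$.

Assume \eqref{ind} for some $m$. If $n\notin J$, then $R_{JI}$ commutes with $\omega\mapsto\omega\wedge e$, because it contains only generators $e_{ba}$ with $a\ne n$. If $n\in J$, then $C_{IJ}\in\cI$ by \eqref{col}. So \eqref{ind} also holds with $\beta_m\wedge e$ in place of $\beta_m$.

Now apply $\bar T^{(m+1)}(u)$, with its entries on the right. The residue of \eqref{fRTT}, traced over $\bigwedge^j$, reads
\[
\sum_{I,J}C_{IJ}\,\bar T^{(m+1)}(u)\,R_{JI}=\sum_{I,J}R_{JI}\,\bar T^{(m+1)}(u)\,C_{IJ} .
\]
This gives \eqref{ind} for $m+1$.

Finally, on $\bigwedge^n$ we have $R_{JI}=\delta_{JI}(u-\theta_\alpha+1)/(u-\theta_\alpha-j+1)$. So the congruence for $\beta_{n-1}\wedge e$ is (b).
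\end{proof}

\section{SoV basis for the modified creation operators}\label{A:sov}

We prove Proposition~\ref{P:sov} in four steps.

\emph{Step 1: eigencovectors of $B_1$.} In this step, indices refer to the basis $f_r=K^{r-1}e$. The covector $\Om$ is supported on the state in which the site $\alpha$ contains exactly the indices greater than $n-p_\alpha$.

Let $\cU_r$ be the space of covectors supported on states that agree with this one in the indices $1,\dots,r$ at every site. Equivalently, the total weights $e_{11},\dots,e_{rr}$ are those of $\Om$. This equivalence follows by induction on $r$, since a site with $n-p_\alpha$ empty indices must contain all the others.

Let $x\in\cU_r$ and $b\le r$. Then $x(\cL_\alpha)_{ab}=0$ for $a>b$. If also $b\le n-p_\alpha$, then $x(\cL_\alpha)_{ab}=\delta_{ab}x$. Expanding $T$ as a product of Lax operators gives
\begin{equation}\label{short}
x\,\cI_\alpha(f_b)=0\qquad\text{for } b\le r\le n-p_\alpha .
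\end{equation}
It also gives $\Om T(z)f_r\equiv\lambda_{n+1-r}(z)f_r\Om$ modulo $f_1,\dots,f_{r-1}$. By \eqref{comp} and the recursion for $\beta_m$, we get $\Om B_1(u)=\Om$. The constant $\tilde B_1(\infty)$ equals $\pm\det(f_1,\dots,f_n)$, so it is nonzero.

Arrange the commuting factors of $\bm$ in layers $r=n-1,\dots,1$. Layer $r$ contains at most one factor from each site with $n-p_\alpha\ge r$. Suppose that we enter layer $r$ with a covector in $\cU_r$. We claim that throughout the layer the current covector $x$ lies in $\cU_{r-1}$ and satisfies \eqref{short} for the sites not yet used. The second property is preserved by Lemma~\ref{L:com}(a). For the first, write
\[
x\,\hat c_{\alpha j}=\sum_{I,J}K^J_I\;x\Res t^I_J ,
\]
where $K^J_I$ are the minors of $K$. By \eqref{col} and \eqref{short}, only $J\subset\{r+1,\dots,n\}$ contribute. Since $Kf_i=f_{i+1}$ for $i<n$, we then need $I\subset\{r,\dots,n\}$. Such minors preserve the first $r-1$ weights, which proves the claim.

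In particular, every factor $\hat c_{\alpha j}$ is applied to a covector that kills $\cI_\alpha(e)$. Lemma~\ref{L:com}(b) now gives
\begin{equation}\label{eig}
\bm B_1(u)=\prod_{\alpha,j}\left(\frac{u-\theta_\alpha+1}{u-\theta_\alpha-j+1}\right)^{m_{\alpha j}}\bm .
\end{equation}
Moreover, the first row of $K$ was never used. So $\bm$ does not change if we add to $K$ a matrix with image in $\CC e$.

\emph{Step 2: restriction to $V_2$.} Return to the basis $w$. Let $K_0$ be $K$ with its last row replaced by $(0,\dots,0,a_n)$. It is upper triangular and invertible. It has the cyclic vector $e$, because the flag generated by $e$ is unchanged. It also gives the same covectors $\bm$ and the same operators $B_k$ as $K$.

The space $V_2$ consists of the states in which every site contains $w_1$. On it, $t_{a1}(z)=\delta_{a1}\lambda_1(z)$. The entries with indices at least $2$ form the monodromy matrix of a fundamental $\gl_{n-1}$ chain with heights $p_\alpha-1$; sites of height zero are trivial. We mark the objects of this chain by primes, and take the lower right block of $K_0$ as its twist.

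The bounds $n-p_\alpha$ are the same for both chains. We have $B'_1=B_2$, and $\Om$ restricts to a nonzero multiple of $\langle\Omega'|$. Iterating, we see that $\langle\Omega\vac\ne0$ and $\tilde B_k(\infty)\ne0$.

In each quantum minor that contains the column $1$, put that column in the rightmost position of \eqref{comp}. For the twist $K_0$ this gives
\begin{equation}\label{restr}
\hat\cD|_{V_2}=(1-a_1\lambda_1D)\,\hat\cD' .
\end{equation}
Hence, on $V_2$, each $\hat c_{\alpha j}$ is an affine function of the operators $\hat c'_{\alpha l}$ of the same site.

Say that a vector $v$ \emph{has symbol} $\mathcal A$ if $\bm v\rangle=\prod c_{\alpha j}(\mathcal A)^{m_{\alpha j}}$ for all $\mathbf m$. We use this only for products $\mathcal A$ of factors of the kind occurring in $\cE$. Affine substitutions preserve the bounds on the degrees. So if $v\in V_2$ has symbol $\mathcal A'$ in the primed chain, then by \eqref{restr} it has symbol $(1-a_1\lambda_1D)\mathcal A'$ in $V$.

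\emph{Step 3: the basis property.} By Step~2 and induction on $n$, the vector $\vac$ has symbol
\[
(1-a_1\lambda_1D)\cdots(1-a_{n-1}\lambda_{n-1}D).
\]
For $j\le p_\alpha$, the residue $c_{\alpha j}$ of this operator is a polynomial in $a$ with a nonzero coefficient of $a_1\cdots a_j$. So for generic $a$ all the $\bm$ are nonzero. Their eigenvalues \eqref{eig} are distinct, and their number is $\prod_\alpha\binom n{p_\alpha}=\dim V$. Hence they form a basis.

It follows that the $B_1(u)$ commute, and that $\det B_1(u)$ is the product of the eigenvalues \eqref{eig}. Both statements extend to all parameters by continuity. The same holds for each $B_k$ on $V_k$. Cramer's rule now gives Proposition~\ref{P:sov}(a) for fundamental chains, and hence for modules.

\emph{Step 4: the Bethe vector.} By \eqref{eig}, the operator $B_1[\phi]$ multiplies each residue $c_{\alpha j}$ of a symbol by $\phi(\theta_\alpha-1)/\phi(\theta_\alpha+j-1)$. So it replaces the symbol $\mathcal A$ by $\phi^{-1}\mathcal A\phi$. Alternating this with Step~2, we find that $\BB$ has the symbol
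\[
\prod_{k=1}^{n-1}\psi_k^{-1}(1-a_k\lambda_kD)\psi_k,\qquad
\psi_k=\phi_1\cdots\phi_k=\frac{Q_k(z)}{Q_{k-1}(z+1)},
\]
where $k$ increases from left to right. This operator is $\cE$, which proves Proposition~\ref{P:sov}(b).\qed

\begin{rmk}
The product identity \cite[Theorem~4.5]{BSV} also generalizes, by the argument given there. Put $G=\prod_{k<n}P_k^{\,n-k}$. By \eqref{eig} and continuity, $G(u)B_1(u)^{-1}$ is a monic polynomial of degree $M=\deg G$ on every module. For distinct $u_0,\dots,u_M\notin\Gamma$, Lagrange interpolation gives
\[
\prod_{i=0}^MB_1(u_i)=\sum_{i=0}^MG(u_i)\prod_{l\ne i}\frac{B_1(u_l)}{u_i-u_l} .
\]
\end{rmk}

\end{document}
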